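# A short proof of the classification of semi-exact monoidal functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman classified the semi-exact symmetric monoidal functors on a finite symmetric tensor category that is Tannakian or of characteristic zero. We give a simpler proof. It constructs no new abelian envelopes and does not use the recent fibre functor theorems for finite tensor categories. It includes an elementary proof of the Coulembier–Flake saturation conjecture, based on a weight filtration for representations of the additive group.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. All tensor categories are symmetric and defined over $k$, as in [EGNO]. Put $\mathcal V=\mathrm{sVec}$ if $p=0$, and $\mathcal V=\mathrm{Ver}_{p^\infty}=\bigcup_n\mathrm{Ver}_{p^n}$ if $p>0$.

An *LSM functor* is a $k$-linear symmetric monoidal functor, not necessarily exact. It is *surjective* if every object of the target is a subquotient of an object in the image. An additive functor $\varphi$ is *semi-exact* if it preserves the exactness of a short exact sequence
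$$0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to0$$
whenever $\varphi(f)$ is a monomorphism or $\varphi(g)$ is an epimorphism.

We write $\mathcal K(\varphi)=\{X:\varphi(X)=0\}$. For a finite tensor category $\mathcal C$, we write $\underline{\mathcal C}$ for its stable category and $\operatorname{Spc}\underline{\mathcal C}$ for the Balmer spectrum.

**Theorem 1** (Sherman [Sh, Theorem 1.4]). *Let $\mathcal C$ be a finite tensor category. Assume that $p=0$, or that $\mathcal C=\operatorname{Rep}G$ for a finite group scheme $G$.*

*(a) The map $\varphi\mapsto\mathcal K(\varphi)$ is a bijection from non-exact semi-exact LSM functors $\mathcal C\to\mathcal V$, up to monoidal isomorphism, to closed points of $\operatorname{Spc}\underline{\mathcal C}$.*

*(b) If $\varphi:\mathcal C\to\mathcal D$ is a surjective semi-exact LSM functor to a tensor category, then $\mathcal D$ is finite.*

### Previous work

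To my knowledge, the only earlier proof is the one in [Sh]. Besides support theory, it has three main ingredients:

1. the saturation conjecture of Coulembier and Flake [CF1], extended to all finite subgroup schemes of $\mathbb G_a$;
2. an existence theorem for abelian envelopes, applied to quotients of $\underline{\mathcal C}$;
3. the existence and uniqueness of fibre functors from arbitrary finite tensor categories to $\mathcal V$, which includes the finite Benson–Etingof–Ostrik conjecture [CF2].

Three proofs of saturation are known. Coulembier and Flake [CF2] use an explicit construction, which also gives a multiplicity formula that we do not recover. OpenAI [OA] and Sherman [Sh] extend an equivariant vector bundle across the origin of $\mathbb A^2$, trivialise it on the formal neighbourhood of the origin, and then pass back to another fibre.

### What is new

The contribution is the proof, which simplifies the first ingredient and removes the other two.

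* **Saturation.** We filter a $\mathbb G_a$-module so as to minimise the sum of the squares of its weights. The associated graded module is then an $SL_2$-module. The only geometry used is the splitting of vector bundles on $\mathbb P^1$.
* **Existence.** The required functors are defined by a cokernel formula, directly with values in $\mathrm{Ver}_{p^n}$. No fibre functor has to be found afterwards.
* **Uniqueness and finiteness.** Both follow from one formal statement, Proposition 3. For uniqueness, we show that the algebra of isomorphisms between two functors is nonzero and of finite length. It then has a point by the general fact (N) below, which dates from 2025.

No result of [Sh], [CF1], [CF2] or [OA] is assumed, but several ideas come from these papers. Lemma 2, and the use of an induced Steinberg module generating an ideal with nilpotent radical, are from [Sh]. The plan of degenerating to an $SL_2$-module and then using rigidity of tilting modules is from [Sh] and [OA]. For elementary abelian groups, the functor of §5 is that of [CF1]. The filtration argument is modelled on Langton's elementary modifications [La] and on the monodromy weight filtration.

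## 2. Quoted results and preliminaries

We write $L(a)$, $\nabla(a)$ and $T(a)$ for the simple, costandard and indecomposable tilting $SL_2$-modules. We put $\mathrm{St}_n=L(p^n-1)=\nabla(p^n-1)$. Tilting modules are closed under tensor products, duals and extensions [Ja].

Beyond textbook material we use the following results. In the first three, $q=p^n>1$.

**(T)** For $a<q$, the module $L(a)\otimes\mathrm{St}_{n-1}$ is tilting [BEO, Lemma 3.3].

**(V)** There is a full LSM functor $\Sigma:\operatorname{Tilt}SL_2\to\mathrm{Ver}_q$. It kills exactly the morphisms factoring through $\mathrm{St}_n\otimes T$ for some tilting $T$. It kills $T(a)$ for $a\ge q-1$, and $\Sigma(\mathrm{St}_{n-1})$ is nonzero and projective. This is the construction of $\mathrm{Ver}_q$ [BEO, §3.1, §4.1 and Theorem 4.2]; see also [Co].

**(N)** The only simple commutative algebra in $\mathrm{Ver}_q$ is $\mathbf 1$. Indeed, $\mathrm{Ver}_q$ is incompressible [BEO, Theorem 1.3], and the statement holds in every finite incompressible category [CSZ, Theorem 7.1 and Appendix B]. For $\mathrm{sVec}$ it is elementary. Dividing by a maximal ideal, we see that every nonzero commutative algebra in $\mathcal V$ has an algebra map to $\mathbf 1$.

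**(D)** If $p=0$, a finite tensor category is the category of supermodules over some $\Lambda(V)\rtimes\Gamma$ on which $\varepsilon$ acts by parity [De2]. Here $\Gamma$ is a finite group, $V$ is a purely odd $\Gamma$-module, and $\varepsilon\in\Gamma$ is central, satisfies $\varepsilon^2=1$, and acts on $V$ by $-1$. One has $\operatorname{Ext}^\bullet(\mathbf 1,\mathbf 1)=\operatorname{Sym}(V^*)^\Gamma$.

**(S1)** The closed points of $\operatorname{Spc}\underline{\mathcal C}$ are the minimal primes [Ba1]. For $\mathcal C$ as in Theorem 1, the comparison map
$$\rho:\operatorname{Spc}\underline{\mathcal C}\to\operatorname{Proj}\operatorname{Ext}^\bullet(\mathbf 1,\mathbf 1)$$
of [Ba2] is a homeomorphism. The homogeneous elements of $\rho(\mathcal P)$ are the $\zeta$ with $\operatorname{cone}(\zeta)\notin\mathcal P$. See [BIKP] for $p>0$, and [BKN, DK, HV] for $p=0$.

**(S2)** Let $p>0$. Let $E\le G$ be *quasi-elementary*, that is, $E\cong\mathbb G_{a(s)}\times(\mathbb Z/p)^r$. Let $J$ be the augmentation ideal of the group algebra $kE$, and let $z\in J\setminus J^2$. Then
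$$\mathcal P_z=\{X:X\text{ is free over the subalgebra }k[z]\}$$
is a prime of $\underline{\operatorname{Rep}}\,G$, and it depends only on $z$ modulo $J^2$. Every closed point has this form for some $(E,z)$. This is the theory of $\pi$-points; see [FP1, Propositions 2.2 and 4.2], [FP2] and [BIKP, §1].

In a tensor category, tensoring with a nonzero object is exact and faithful, and projective objects are injective. The stable category of a finite tensor category is rigid and Krull–Schmidt.

Let $\varphi:\mathcal C\to\mathcal D$ be an LSM functor with $\mathcal C$ finite. If $\varphi(P)\ne0$ for some projective $P$, then $\varphi$ is exact, because tensoring with $P$ splits every short exact sequence. Conversely, an exact $\varphi$ cannot kill the projective cover of $\mathbf 1$. So *non-exact LSM functors on $\mathcal C$ are the same as LSM functors on $\underline{\mathcal C}$.*

**Lemma 2.** *Let $\mathcal C$ be as in Theorem 1, and let $\varphi:\mathcal C\to\mathcal D$ be a non-exact semi-exact LSM functor. Then $\mathcal K(\varphi)$ is a closed point of $\operatorname{Spc}\underline{\mathcal C}$.*

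*Proof.* If $\varphi$ kills an end term of a short exact sequence, it preserves the exactness of that sequence. So $\mathcal K(\varphi)$ has the two-out-of-three property and is thick. It is a prime ideal because $\varphi$ is monoidal.

Represent $\zeta:\mathbf 1\to\mathbf 1[i]$ by a monomorphism in $\mathcal C$. By semi-exactness, $\varphi(\operatorname{cone}\zeta)=0$ if and only if $\varphi(\zeta)$ is invertible. The object $\varphi(\mathbf 1[i])$ is invertible, hence simple, so this happens if and only if $\varphi(\zeta)\neq0$.

Thus the degree $i$ part of $\mathfrak p=\rho(\mathcal K(\varphi))$ is the kernel of $\zeta\mapsto\varphi(\zeta)$, and it has codimension at most one. If $a,b\notin\mathfrak p$ have degrees $i,j>0$, then $a^j$ and $b^i$ are proportional modulo $\mathfrak p$. Hence any homogeneous prime strictly containing $\mathfrak p$ is irrelevant. So $\mathfrak p$ is closed, and (S1) applies. ∎

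## 3. Witnesses

In this section $\mathcal C$ is any finite tensor category.

**Definition.** A *witness* for an LSM functor $\psi:\underline{\mathcal C}\to\mathcal V$ is a nonzero object $S\in\underline{\mathcal C}$ such that:

* **(W1)** only finitely many indecomposables occur as summands of the objects $S\otimes X$, for $X\in\underline{\mathcal C}$;
* **(W2)** if $\psi(f)$ is a monomorphism, then $S\otimes f$ is a split monomorphism in $\underline{\mathcal C}$.

**Proposition 3.** *Let $S$ be a witness for $\psi$. Let $\varphi:\underline{\mathcal C}\to\mathcal D$ be any LSM functor to a tensor category with $\varphi(S)\ne0$.*

1. *If $\psi(X)=0$, then $S\otimes X=0$. Moreover, $\psi(S)\neq0$ and $\psi$ is semi-exact on $\mathcal C$.*
2. *If $\varphi$ is surjective, then $\mathcal D$ is finite.*
3. *If $\mathcal D=\mathcal V$, then $\varphi\cong\psi$ as monoidal functors.*

*Proof.* (1) The first claim is (W2) for the map $X\to0$. As $S$ is a summand of $S\otimes S^*\otimes S$, we have $S\otimes S\ne0$. Hence $\psi(S)\ne0$.

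Let $0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to0$ be exact, with $\psi(f)$ a monomorphism. By (W2), the triangle $S\otimes X\to S\otimes Y\to S\otimes Z$ splits. So $0\to\psi X\to\psi Y\to\psi Z\to0$ becomes exact after tensoring with $\psi(S)\ne0$, and is therefore exact. If instead $\psi(g)$ is an epimorphism, apply this to the dual sequence.

(2) Let $Q$ be the direct sum of the indecomposables in (W1). Let $\operatorname{add}Q$ consist of the summands of the objects $Q^{\oplus m}$. Since $\varphi(S)\ne0$, the evaluation maps $S^*\otimes S\otimes X\to X$ show:

$(*)$ *Every $X$ receives a map from an object of $\operatorname{add}Q$ which $\varphi$ sends to an epimorphism.*

If $\varphi$ is surjective, every object of $\mathcal D$ is therefore a subquotient of some $\varphi(Q)^{\oplus m}$. Write the abelian category $\mathcal D$ as the category of finite-dimensional comodules over a coalgebra [EGNO, Theorem 1.9.15]. All these comodules have coefficients in the coefficient coalgebra of $\varphi(Q)$, which is finite-dimensional. So $\mathcal D$ is finite.

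(3) In $\operatorname{Ind}\mathcal V$, form the coend
$$R=\int^{X\in\underline{\mathcal C}}\psi(X)^*\otimes\varphi(X),\qquad \operatorname{Hom}(R,Y)=\operatorname{Nat}(\varphi,\psi\otimes Y).$$
The monoidal structures of $\varphi$ and $\psi$ make $R$ a commutative algebra. Algebra maps $R\to\mathbf 1$ correspond to monoidal transformations $\varphi\to\psi$, which are invertible by rigidity. This is the usual construction of $\underline{\operatorname{Isom}}^\otimes$ [De1, §8]; it is formal and uses no exactness of the functors. By (N), it suffices to show that $R$ lies in $\mathcal V$ and is nonzero.

By $(*)$, a natural transformation $\varphi\to\psi\otimes Y$ that vanishes at $Q$ is zero. So $R$ is a quotient of $\psi(Q)^*\otimes\varphi(Q)$, and it lies in $\mathcal V$.

To show $R\neq0$, we construct one nonzero natural transformation. Write $\operatorname{rad}$ for the radical of the category $\underline{\mathcal C}$. For indecomposable $P$, the space $\operatorname{rad}(P,X)$ consists of the maps that are not split monomorphisms, and $\operatorname{rad}(X,P)$ of those that are not split epimorphisms.

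*A quotient of $\varphi(P)$.* The radical of $\operatorname{End}(Q)$ is nilpotent and $\varphi(Q)\neq0$. Hence $Q$ has an indecomposable summand $P$ for which
$$L=\varphi(P)\Big/\sum_{g\in\operatorname{rad}(Q,P)}\operatorname{im}\varphi(g)$$
is nonzero. Let $\pi:\varphi(P)\to L$ be the projection. By $(*)$, we have $\pi\circ\varphi(g)=0$ for every $X$ and every $g\in\operatorname{rad}(X,P)$.

*A subobject of $\psi(P)$.* Let $\iota:K\hookrightarrow\psi(P)$ be the intersection of the kernels of $\psi(f)$, over all $X$ and all $f\in\operatorname{rad}(P,X)$. Since $\psi(P)$ has finite length, finitely many $f$ suffice. Combining them, we get $K=\ker\psi(f)$ for a single $f\in\operatorname{rad}(P,X)$.

Suppose $K=0$. Then $S\otimes f$ is a split monomorphism by (W2). Let $c:\mathbf 1\to S\otimes S^*$ be the coevaluation. The map $c\otimes S$ is a split monomorphism. So is $c\otimes P$, because $P$ is a summand of some $S\otimes Y$. Hence
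$$(c\otimes X)\circ f=(S\otimes S^*\otimes f)\circ(c\otimes P)$$
is a split monomorphism, and so is $f$. This is a contradiction, so $K\neq0$.

*The transformation.* Put $m(X)=\operatorname{Hom}(P,X)/\operatorname{rad}(P,X)$. Composition into $\operatorname{End}(P)/\operatorname{rad}=k$ identifies $m(X)^*$ with $\operatorname{Hom}(X,P)/\operatorname{rad}(X,P)$. The assignments $g\mapsto\pi\circ\varphi(g)$ and $f\mapsto\psi(f)\circ\iota$ therefore define natural maps
$$\varphi(X)\to m(X)\otimes L,\qquad K\otimes m(X)\to\psi(X).$$
Together they give a natural map $K\otimes\varphi(X)\to\psi(X)\otimes L$. At $X=P$ it equals $\iota\otimes\pi\ne0$. So $\operatorname{Hom}(R,L\otimes K^*)\ne0$, and $R\neq0$. ∎

**Lemma 4.** *Let $F:\mathcal C\to\mathcal B$ be an exact LSM functor between finite tensor categories that preserves projectives. If $\psi:\underline{\mathcal B}\to\mathcal V$ has a witness, then so does $\psi F$.*

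*Proof.* The right adjoint $I$ of $F$ preserves injectives, so the adjunction descends to the stable categories. Let $S$ be a witness for $\psi$, and put $S'=I(S\otimes S^*)$. In the stable categories,
$$\operatorname{Hom}(\mathbf 1,S')=\operatorname{Hom}(\mathbf 1,S\otimes S^*)=\operatorname{End}(S)\ne0,$$
so $S'\neq0$. The projection formula $S'\otimes X\cong I(S\otimes S^*\otimes FX)$ is natural in $X$. It transfers (W1) and (W2) from $S$ to $S'$. ∎

It remains to find a functor with a witness at each closed point.

## 4. Weight filtrations and saturation

In §§4–5 we assume $p>0$. Modules are finite-dimensional.

Let $B\subset SL_2$ be the upper triangular subgroup. Let $U\cong\mathbb G_a$ consist of the matrices $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. On a $U$-module, write $u_t=\sum_jt^je_j$. The *degree* of the module is the largest $j$ with $e_j\neq0$. A $B$-module is the same as a $U$-module graded by weights so that $e_j$ raises weights by $2j$.

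For example, $\nabla(d)=k[x]_{\le d}$, where $u_th(x)=h(x+t)$ and $x^i$ has weight $d-2i$. Both $\nabla(d)$ and its submodule $L(d)$ have degree $d$, since both contain $x^d$.

Call a finite decreasing $\mathbb Z$-filtration $F^\bullet$ of a $U$-module $X$ *admissible* if $e_jF^i\subset F^{i+2j}$ for all $i,j$. Then $\operatorname{gr}X$ is a $B$-module, with $\operatorname{gr}^iX$ in weight $i$. Tensor products of admissible filtrations are admissible, and $\operatorname{gr}$ commutes with tensor products. We filter a $B$-module by letting $F^i$ be the sum of its weight spaces of weight at least $i$.

**Lemma 5.** *Every $U$-module $X$ has an admissible filtration for which the $B$-module $\operatorname{gr}X$ extends to $SL_2$.*

*Proof.* Admissible filtrations exist: take a composition series, whose factors are trivial, and place its jumps more than $2\deg X$ apart. Choose an admissible filtration minimising the non-negative integer
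$$\sum_i i^2\dim\operatorname{gr}^iX,$$
and put $W=\operatorname{gr}X$.

Let $N\subset W$ be a $B$-submodule, and let $F_N^i\subset F^i$ be the preimage of the weight space $N^i$. Then $F_N^\bullet$ is admissible, and
$$\dim F_N^i/F_N^{i+1}=\dim N^i+\dim(W/N)^{i+1}.$$
So passing to $F_N^\bullet$ keeps the weights of $N$ and lowers those of $W/N$ by one. If we also shift the indices by one, we instead raise the weights of $N$ by one and keep those of $W/N$. Since $(w\pm1)^2-w^2=1\pm2w$, minimality gives:

$(**)$ *Nonzero submodules of $W$ have mean weight at least $-\frac12$. Nonzero quotients of $W$ have mean weight at most $\frac12$.*

Consider the bundle $\mathcal W=SL_2\times^BW$ on $SL_2/B=\mathbb P^1$. A character of weight $w$ gives the line bundle $\mathcal O(-w)$. So the degree of the bundle associated with any $B$-module is minus the sum of its weights.

Write $\mathcal W\cong\bigoplus_i\mathcal O(a_i)$. The subbundles $\mathcal W_{\ge a}=\bigoplus_{a_i\ge a}\mathcal O(a_i)$ do not depend on the decomposition. They are therefore $SL_2$-stable, and come from $B$-submodules of $W$.

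If some $a_i$ is positive, then $\mathcal W_{\ge1}$ gives a submodule of mean weight at most $-1$. If some $a_i$ is negative, then $\mathcal W/\mathcal W_{\ge0}$ gives a quotient of mean weight at least $1$. Both contradict $(**)$.

So $\mathcal W$ is a trivial bundle. Evaluation at the base point is then a $B$-isomorphism from the $SL_2$-module $H^0(\mathbb P^1,\mathcal W)$ to $W$. ∎

**Lemma 6.** *Let $Y$ be a $U$-module with an admissible filtration. If $\operatorname{gr}Y\cong T|_B$ for a tilting module $T$, then $Y\cong T|_U$.*

*Proof.* For a $B$-module $N$, the group $H^1(U,N)$ consists of the cocycles $c\in N[t]$, satisfying $c(s+t)=c(s)+u_sc(t)$, modulo the coboundaries $\partial v=u_tv-v$. It is graded by giving $t$ weight $-2$.

For $N=\nabla(d)$ it has no positive weights. Indeed, a cocycle of weight $i>0$ is a homogeneous polynomial $c(t)(x)$ of degree $(d-i)/2$. So $h(x):=c(x)(0)$ lies in $\nabla(d)$. Setting $x=0$ in the cocycle identity gives $c(t)(s)=h(s+t)-h(s)$, that is, $c=\partial h$. By the long exact sequence, $H^1(U,N)$ has no positive weights whenever $N$ has a $\nabla$-filtration.

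Now let $M=\operatorname{Hom}_k(T,Y)=T^*\otimes Y$. Then $\operatorname{gr}M=\operatorname{End}_k(T)$ is tilting. Filter $M[t]$ by giving $t$ weight $-2$. Choose $m\in F^0M$ lifting $\mathrm{id}_T$. As $\mathrm{id}_T$ is invariant, $\partial m\in F^1(M[t])$.

Suppose $\partial m\in F^i(M[t])$ with $i\geq1$. Its leading term is a cocycle of weight $i$ for $\operatorname{gr}M$, hence a coboundary. So after changing $m$ by an element of $F^iM$, we have $\partial m\in F^{i+1}(M[t])$.

Since $F^i(M[t])=0$ for large $i$, finitely many steps give $\partial m=0$. Then $m:T\to Y$ is a filtered $U$-map with $\operatorname{gr}m=\mathrm{id}$, so it is an isomorphism. ∎

Let $H\subset U$ be a finite subgroup scheme of order $q=p^n>1$. Then $k[H]$ is the quotient of $k[t]$ by a polynomial of degree $q$, so
$$k[t]_{<q}\to k[H]\quad\text{is an isomorphism of coalgebras.}\tag{1}$$
Consequently, *restriction is an equivalence from $U$-modules of degree less than $q$ to $H$-modules*, and $\mathrm{St}_n$ restricts to the regular $H$-module.

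**Theorem 7** (saturation). *For every $H$-module $X$, the module $X\otimes\mathrm{St}_{n-1}$ is the restriction of a tilting module.*

*Proof.* Extend $X$ to a $U$-module of degree less than $q$, and filter it as in Lemma 5. The $SL_2$-module $W=\operatorname{gr}X$ also has degree less than $q$, so its composition factors $L(a)$ have $a<q$. By (T), the module $\operatorname{gr}(X\otimes\mathrm{St}_{n-1})=W\otimes\mathrm{St}_{n-1}$ is tilting. Apply Lemma 6. ∎

## 5. The functor attached to a subgroup of $\mathbb G_a$

**Proposition 8.** *For $H\subset U$ of order $q=p^n>1$, there is an LSM functor $\psi:\underline{\operatorname{Rep}}\,H\to\mathrm{Ver}_q\subset\mathcal V$ with witness $S=\mathrm{St}_{n-1}$.*

*Proof.* Let $\mathcal T\subset\underline{\operatorname{Rep}}\,H$ be the full monoidal subcategory of objects isomorphic to restricted tilting modules. By Theorem 7, it contains $S\otimes X$ for every $X$.

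**Step 1: a functor on $\mathcal T$.** For tilting modules $T,T'$, the space $\operatorname{Hom}_U(T,T')$ is graded by non-negative weights. Its weight zero part is $\operatorname{Hom}_B(T,T')=\operatorname{Hom}_{SL_2}(T,T')$. So taking the weight zero component $f\mapsto f_0$ respects composition and tensor products. Since $\mathrm{St}_n$ is projective over $H$, (V) shows that every map killed by $\Sigma$ is stably zero over $H$.

We claim that:

* every stable $H$-map $T\to T'$ is represented by a $U$-map;
* if a $U$-map $f$ is stably zero over $H$, then $\Sigma(f_0)=0$.

By duality and additivity, we may take $T=\mathbf 1$ and $T'=T(a)$. If $a\ge q-1$, then $T(a)$ is killed by $\Sigma$ and is stably zero, so both claims hold.

If $a<q-1$, then $T(a)$ has degree less than $q-1$. So all $H$-maps $f:\mathbf 1\to T(a)$ are $U$-maps. If $f\ne0$ were stably zero, it would extend to the injective hull $\mathrm{St}_n$ of $\mathbf 1$, and would embed $\mathrm{St}_n$ in $T(a)$. This is impossible, as $\mathrm{St}_n$ has degree $q-1$. The claims follow.

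Thus $f\mapsto\Sigma(f_0)$ defines an LSM functor $\psi_0:\mathcal T\to\mathrm{Ver}_q$. It is full, because $\Sigma$ is. Moreover, *an endomorphism killed by $\psi_0$ is nilpotent*. Indeed, if $\Sigma(f_0)=0$, then $f$ is stably equal to $f-f_0$, which strictly raises weights.

**Step 2: extension.** Put $A=S^*\otimes S$ and $d=\mathrm{ev}\otimes1-1\otimes\mathrm{ev}:A\otimes A\to A$. For any $X$, consider the complex
$$C(X):\quad X\otimes A\otimes A\xrightarrow{X\otimes d}X\otimes A\xrightarrow{X\otimes\mathrm{ev}}X\to0.$$
The complex $\psi_0C(\mathbf 1)$ is exact. Indeed, $\psi_0(\mathrm{ev})$ is an epimorphism since $\psi_0(S)\ne0$. If $N$ is its kernel, then $\psi_0(d)$ maps $\psi_0(A)\otimes N$ onto $N$.

The first two terms of $C(X)$ lie in $\mathcal T$, so we can define a linear functor by
$$\psi(X)=\operatorname{coker}\psi_0(X\otimes d).$$
For $X\in\mathcal T$, the complex $\psi_0C(X)\cong\psi_0(X)\otimes\psi_0C(\mathbf 1)$ is exact. So $\psi$ extends $\psi_0$.

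Tensor products in $\mathrm{Ver}_q$ commute with cokernels. Hence the monoidal structure of $\psi_0$ gives $\psi(Y)\otimes\psi(X)\cong\psi(Y\otimes X)$ for $Y\in\mathcal T$ and arbitrary $X$. Conjugating by the symmetry, we get natural isomorphisms
$$\mu_{X,Y}:\psi(X)\otimes\psi(Y)\to\psi(X\otimes Y)\qquad(Y\in\mathcal T)$$
that extend the monoidal structure of $\psi_0$. In particular, $\psi C(X)\cong\psi(X)\otimes\psi_0C(\mathbf 1)$ is exact for every $X$.

For arbitrary $X$ and $Y$, the maps $\mu$ identify the first arrows of the exact complexes $\psi(X)\otimes\psi C(Y)$ and $\psi C(X\otimes Y)$. Passing to cokernels extends $\mu$ to a natural isomorphism for all $X,Y$.

The axioms of a symmetric monoidal functor hold on $\mathcal T$. They then hold everywhere by naturality, because $X\otimes A\in\mathcal T$ and $\psi(X\otimes A)\to\psi(X)$ is an epimorphism.

**Step 3: $S$ is a witness.** We have $S\ne0$, since $\psi(S)\ne0$. Each $S\otimes X$ is stably a direct sum of modules $T(a)$ with $a<q-1$. This gives (W1).

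Let $f:X\to Y$ be such that $\psi(f)$ is a monomorphism. Put $g=S\otimes f$, which is a morphism in $\mathcal T$. Then $\psi(g)$ is a monomorphism, and its source $\psi(S)\otimes\psi(X)$ is injective in $\mathrm{Ver}_q$ by (V). So $\psi(g)$ has a retraction, which has the form $\psi_0(r)$ because $\psi_0$ is full. By Step 1, $1-rg$ is nilpotent. Hence $rg$ is invertible, which gives (W2). ∎

## 6. Proof of Theorem 1

**Proposition 9.** *Let $\mathcal C$ be as in Theorem 1, and let $\mathcal P$ be a closed point of $\operatorname{Spc}\underline{\mathcal C}$. There is an LSM functor $\psi_{\mathcal P}:\underline{\mathcal C}\to\mathcal V$ that has a witness and satisfies $\mathcal K(\psi_{\mathcal P})=\mathcal P$.*

*Proof.* By Proposition 3(1) and Lemma 2, $\mathcal K(\psi)$ is a prime whenever $\psi$ has a witness.

**The case $p=0$.** Use the notation of (D). Let $\mathcal B$ be the tensor category of super vector spaces with an odd differential. Homology is an LSM equivalence $\underline{\mathcal B}\to\mathrm{sVec}$, so it has witness $\mathbf 1$.

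Each nonzero $v\in V$ gives a restriction functor $\mathcal C\to\mathcal B$. It preserves projectives, since $\Lambda(V)$ is free over $\Lambda(kv)$. By Lemma 4, the composite $\psi_v(X)=\ker v/\operatorname{im}v$ has a witness.

A map $\mathbf 1\to\mathbf 1[i]$ in $\underline{\mathcal B}$ is either zero or invertible. So $\rho(\mathcal K(\psi_v))$ is the kernel of restriction on $\operatorname{Ext}^\bullet(\mathbf 1,\mathbf 1)=\operatorname{Sym}(V^*)^\Gamma$. This is the ideal of invariants vanishing on the line $kv$. Every closed point of $\operatorname{Proj}\operatorname{Sym}(V^*)^\Gamma=\mathbb P(V)/\Gamma$ has this form, and we conclude by (S1).

**The case $p>0$.** Write $\mathcal P=\mathcal P_z$ as in (S2), with $E$ of the smallest possible order $q=p^n$. The space $\operatorname{Hom}(E,\mathbb G_a)$ of primitive elements of $k[E]$ is dual to $J/J^2$ and has dimension $n$. The $n-1$ conditions
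$$\langle z,t^{p^i}\rangle=0\qquad(0\le i\le n-2)\tag{2}$$
on $t\in\operatorname{Hom}(E,\mathbb G_a)$ become linear after taking $p^i$-th roots. So they have a solution $t\ne0$.

We claim that $t$ is an embedding. Its kernel $E'$ is a proper subgroup of $E$, and is again quasi-elementary. Suppose $E'\ne1$, so that $t(E)$ has order at most $p^{n-1}$. By (1) for $t(E)$, every homomorphism $E\to\mathbb G_a$ vanishing on $E'$ is a linear combination of the $t^{p^i}$ with $i\le n-2$. By (2), the functional $z$ on $\operatorname{Hom}(E,\mathbb G_a)$ therefore factors through restriction to $E'$. Dually, $z$ is congruent modulo $J^2$ to an element of the augmentation ideal of $kE'$. This contradicts the minimality of $E$.

So $t$ identifies $E$ with a subgroup of $U$. Let $\psi$ and $S=\mathrm{St}_{n-1}$ be given by Proposition 8, and put $\psi_{\mathcal P}=\psi\circ\operatorname{Res}^G_E$. This functor has a witness by Lemma 4.

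The basis of $kE$ dual to $1,t,\dots,t^{q-1}$ consists of the operators $e_0,\dots,e_{q-1}$. By (2), $z$ is a nonzero multiple of $e_{q/p}$ modulo $J^2$. So we may assume $z=e_{q/p}$. As $S$ has degree $q/p-1$, the element $z$ acts on $S$ by zero. In particular, $S$ is not free over $k[z]$.

If $\psi_{\mathcal P}(X)=0$, then $S\otimes X$ is projective over $E$ by Proposition 3(1). The $E$-modules that are free over $k[z]$ form a prime, by (S2) applied to $E$. Hence $X$ is free over $k[z]$. Thus $\mathcal K(\psi_{\mathcal P})\subset\mathcal P$, and equality holds because $\mathcal P$ is a minimal prime. ∎

*Proof of Theorem 1.* Let $\varphi:\mathcal C\to\mathcal D$ be a non-exact semi-exact LSM functor. By Lemma 2, $\mathcal P=\mathcal K(\varphi)$ is a closed point. Let $S$ be a witness for $\psi_{\mathcal P}$. By Proposition 3(1),
$$S\notin\mathcal K(\psi_{\mathcal P})=\mathcal K(\varphi),$$
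so $\varphi(S)\neq0$.

(a) If $\mathcal D=\mathcal V$, then $\varphi\cong\psi_{\mathcal P}$ by Proposition 3(3). So the map $\varphi\mapsto\mathcal K(\varphi)$ is injective on isomorphism classes. It is surjective because each $\psi_{\mathcal P}$ is non-exact, and is semi-exact by Proposition 3(1).

(b) For non-exact $\varphi$, apply Proposition 3(2). For exact $\varphi$, property $(*)$ holds with $Q$ a projective generator of $\mathcal C$, and the same proof applies. ∎
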